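\documentclass[12pt]{amsart}

\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A short proof of a maximum principle]{A short proof of the maximum principle related to volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the maximum principle of Al\'\i as, Caminha and do Nascimento for a function $f$ and a bounded vector field $X$ on a complete manifold of polynomial or exponential volume growth. An exponential weight makes the total volume finite. The time-one map of $X$ sends the set where $f$ is too large into itself, and would strictly increase its weighted volume; hence that set is empty. We then observe that other weights allow for unbounded vector fields and variable coefficients.
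\end{abstract}

\maketitle

\section{Introduction}

On a noncompact Riemannian manifold, a maximum principle has to compensate for the possible absence of maximum points by some control at infinity, and the growth of the volume of balls is a natural choice. In Theorem 2.1 of \cite{ACN}, Al\'\i as, Caminha and do Nascimento consider a smooth function $f$ which does not decrease along a bounded vector field $X$, and which satisfies $\Div X\geq af$, with $a>0$, off a compact set $K$ that the flow cannot enter. They bound $f$ off $K$ in terms of the volume growth, and derive from this their results on hypersurfaces and minimal submanifolds.

Their proof follows a small ball along the flow for all positive times. It obtains a differential inequality for the volume of the image, encloses the image in a growing geodesic ball, and compares the two growth rates. Al\'\i as, Colombo and Rigoli later used the same scheme to treat decaying coefficients, weighted manifolds and, with a boundary term in the estimate, open subsets (Theorems 1 to 5 in \cite{ACR}). They also study solutions of low regularity, which we do not consider.

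In this paper we prove the whole theorem of \cite{ACN}, with the same constant and the same exceptional set, by a single change of variables (see Theorem \ref{thm:main} below). The growth hypothesis is spent at the outset, to produce a finite measure. What remains is the fact that a set of finite measure has no subset of larger measure.

The ingredients are not new. The stability of the superlevel sets of $f$, and the use of $|X|$ and $\Div X$ to control displacement and volume, come from \cite{ACN}. Exponentials of the distance are a standard way of exploiting volume growth, as in the work of Brooks \cite{Brooks} on the spectrum. Playing a finite measure against a flow goes back to Poincar\'e's recurrence theorem, and densities $w$ with $\Div(wX)>0$ appear in Dulac's criterion and in Rantzer's stability theorem \cite{Rantzer}. Our contribution is the observation that the maximum principle is an instance of this classical mechanism.

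Section \ref{sec:mp} contains the proof, followed by a comparison with the earlier one. In Section \ref{sec:weights}, which is not needed for that proof, we change the weight (Theorem \ref{thm:weights}) and apply the result to vector fields of linear growth (Corollary \ref{cor:linear}).

\section{The maximum principle}\label{sec:mp}

Throughout, $M$ is a connected, oriented, complete noncompact Riemannian manifold with volume form $dM$. We write $r$ for the distance from a point $o\in M$, and $B(o,t)=\{r<t\}$. The volume growth of $M$ is {\em polynomial} if $\vol(B(o,t))=O(t^d)$ for some $d\geq 0$, and {\em exponential, like $e^{\beta t}$}, if $\vol(B(o,t))=O(e^{\beta t})$, as $t\to+\infty$. Necessarily $\beta\geq 0$.

Let $X$ be a smooth vector field whose flow $\{\psi_t\}$ exists for all times, as it does when $X$ is bounded. A set $\Omega\subset M$ is called {\em stable} when $\psi_t(\Omega)\subset\Omega$ for all $t\geq 0$. We shall use Liouville's formula for the Jacobian $J$ of the diffeomorphism $\psi_1$,
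\begin{equation}\label{eq:liouville}
J(x)=\exp\int_0^1(\Div X)(\psi_t(x))\,dt.
\end{equation}
Indeed, if $\psi_t^*dM=J_t\,dM$, then $J_0=1$, and the definition $\mathcal L_XdM=(\Div X)\,dM$ of the divergence gives $\partial_t\log J_t=(\Div X)\circ\psi_t$.

\begin{theorem}[Al\'\i as, Caminha and do Nascimento]\label{thm:main}
Let $a,c>0$, let $X$ be a smooth vector field on $M$ with $|X|\leq c$, and let $K\subset M$ be a compact set, possibly empty, whose complement is stable. Let $f\in\mathcal C^\infty(M)$ satisfy
$$\langle\nabla f,X\rangle\geq 0\ \text{ on }M,\qquad \Div X\geq af\ \text{ on }M\setminus K.$$
Then, on $M\setminus K$, we have:
\begin{enumerate}[$(a)$]
\item $f\leq 0$, if the volume growth of $M$ is polynomial;
\item $f\leq c\beta/a$, if the volume growth of $M$ is exponential, like $e^{\beta t}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\beta=0$ in case (a). It suffices to show that, for each $\lambda>\beta$, the open set
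$$U=\{x\in M\setminus K:\ af(x)>c\lambda\}$$
is empty. Let $w=e^{-\lambda r}$. By Tonelli's theorem and the growth hypothesis,
$$\int_Mw\,dM=\lambda\int_0^\infty e^{-\lambda t}\vol(B(o,t))\,dt<+\infty.$$

The set $U$ is stable, because $M\setminus K$ is stable and $f$ does not decrease along the flow. As $\Div X>c\lambda$ on $U$, formula \eqref{eq:liouville} gives $J>e^{c\lambda}$ on $U$. As $\psi_1$ moves points by a distance at most $c$, we also have $w\circ\psi_1\geq e^{-c\lambda}w$. Thus $(w\circ\psi_1)J>w$ on $U$. If $U$ were nonempty, we would get
\begin{equation}\label{eq:chain}
\int_Uw\,dM<\int_U(w\circ\psi_1)J\,dM=\int_{\psi_1(U)}w\,dM\leq\int_Uw\,dM,
\end{equation}
which is absurd.
\end{proof}

\begin{remark}
The proofs in \cite{ACN} and in Section 3 of \cite{ACR} are also elementary, and they read the hypotheses on $X$ and $f$ as we do: $f$ is monotone along orbits, the speed is at most $c$, and $\Div X$ is the rate of change of the volume form. What disappears here is the argument built on these facts. There is no test ball, no function $t\mapsto\vol(\psi_t(B))$ to differentiate and estimate, no enclosing ball, no conversion of time into radius, and no comparison of growth rates as $t\to+\infty$. In their place stand the integrability of $w$ and the line \eqref{eq:chain}.
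\end{remark}

\begin{remark}
In \cite{ACR} the volume need only be controlled along a sequence of radii. A truncation of \eqref{eq:chain} gives this refinement of Theorem \ref{thm:main} as well. Assume only that $\lambda>\liminf_{t\to+\infty}t^{-1}\log\vol(B(o,t))$, and set $U_R=U\cap B(o,R)$. Since $\psi_1(U_R)\subset U_{R+c}$,
$$\int_{U_R}\big((w\circ\psi_1)J-w\big)\,dM\leq\int_{U_{R+c}\setminus U_R}w\,dM\leq e^{-\lambda R}\vol(B(o,R+c)).$$
The last term tends to $0$ along some sequence $R\to+\infty$, while the first integrand is positive on $U$. Hence $U$ is again empty.
\end{remark}

\section{On unbounded vector fields and variable coefficients}\label{sec:weights}

Inequality \eqref{eq:chain} requires no uniform rate of expansion, only a strict inequality at each point. We may therefore adapt the weight to the vector field.

\begin{theorem}\label{thm:weights}
Let $X$ be a smooth vector field on $M$ whose flow exists for all times, and let $\Omega\subset M$ be open and stable. Let $f\in\mathcal C^1(\Omega)$, and let $b$ and $\theta$ be positive continuous functions on $\Omega$ and on $[0,+\infty)$, respectively, such that
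$$\langle\nabla f,X\rangle\geq 0,\qquad\Div X\geq bf,\qquad\theta(r)|X|\leq b\qquad\text{on }\Omega.$$
If $\lambda\geq 0$ and $w=\exp\big(-\lambda\int_0^r\theta(s)\,ds\big)$ is integrable over $\Omega$, then $f\leq\lambda$ on $\Omega$.
\end{theorem}

\begin{proof}
As before, $U=\{x\in\Omega:f(x)>\lambda\}$ is open and stable. For $x\in U$, the function $\rho(t)=r(\psi_t(x))$ is Lipschitz on $[0,1]$, with $\rho'(t)\leq|X(\psi_t(x))|$ almost everywhere. Hence, by \eqref{eq:liouville},
$$\log\frac{w(x)}{w(\psi_1(x))}=\lambda\int_0^1\theta(\rho)\rho'\,dt\leq\lambda\int_0^1b(\psi_t(x))\,dt<\log J(x).$$
Thus $(w\circ\psi_1)J>w$ on $U$, and \eqref{eq:chain} shows that $U$ is empty.
\end{proof}

We end with the case in which the weight is a power of $1+r$.

\begin{corollary}\label{cor:linear}
In Theorem \ref{thm:main}, replace the bound on $X$ by $|X|\leq c(1+r)$. If $\vol(B(o,t))=O(t^d)$, then $f\leq cd/a$ on $M\setminus K$.
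\end{corollary}

\begin{proof}
Along an orbit, $1+r$ grows at most by a factor $e^{c|t|}$ in time $t$. Since $M$ is complete, the flow therefore exists for all times. Apply the previous theorem with $\Omega=M\setminus K$, $b=a$ and $\theta(s)=a/(c(1+s))$. Then $w=(1+r)^{-k}$, where $k=a\lambda/c$, and
$$\int_Mw\,dM=k\int_0^\infty(1+t)^{-k-1}\vol(B(o,t))\,dt<+\infty$$
for every $\lambda>cd/a$.
\end{proof}

\begin{remark}
Equality holds in Corollary \ref{cor:linear} for the position vector field of $\mathbb R^n$, with $o=0$, $K=\emptyset$, $c=1$, $d=n$ and $f\equiv n/a$.
\end{remark}

\end{document}
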